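# A short proof of the Bocheński–Morita theorem on exotic proper actions, and an extension to all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bocheński and Morita found homogeneous spaces $G/H$ of reductive type on which groups isomorphic to cocompact lattices of $\mathrm O(n,1)$, $n=2,3,4$, act properly, although no non-compact semisimple subgroup of $G$ does. We give a short elementary proof of their theorem, with the same spaces and the same numerical bounds. A final section, not needed for that proof, extends the theorem to every $n\ge 2$, as they conjectured.

## 1. Introduction

We follow the conventions of [BM]. Let $G$ be a linear reductive Lie group with Cartan decomposition $G=K\exp(\mathfrak a)K$ and Weyl group $W=N_K(\mathfrak a)/Z_K(\mathfrak a)$. Give $\mathfrak a$ a $W$-invariant Euclidean norm. The Cartan projection $\mu(g)\in\mathfrak a$ is defined, up to $W$, by $g\in K\exp(\mu(g))K$. Reductive subgroups $H$ are taken in standard position, so that $H=(H\cap K)\exp(\mathfrak a_H)(H\cap K)$ with $\mathfrak a_H=\mathfrak a\cap\mathfrak h$.

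Benoist [Ben] determined when a non-abelian free discrete subgroup of $G$ can act properly on $G/H$. Okuda [Oku] showed that this can happen when no subgroup locally isomorphic to $\mathrm{SL}(2,\mathbb R)$ acts properly. Bocheński and Morita proved the following stronger result.

**Theorem 1** ([BM, Theorems 1.10 and 1.12]). *Let $(n,N)$ be $(2,3)$, $(3,6)$ or $(4,8)$.*

**(A)** *Let $H,L$ be reductive subgroups of $G$, with $L$ locally isomorphic to $\mathrm O(n,1)\times \mathrm O(N,1)$ and $\mathfrak a_L\not\subset W\mathfrak a_H$. Then some discrete subgroup of $L$ isomorphic to a cocompact lattice of $\mathrm O(n,1)$ acts properly on $G/H$.*

*Now let $G=\mathrm O(m+1,m)$ or $\mathrm O(2m+1,\mathbb C)$, so that $\mathfrak a=\mathbb R^m$ and $W$ is the group of signed permutations. Let $H$ be a reductive subgroup with*
$$\mathfrak a_H=\{t\in\mathbb R^m : 2t_1+t_2+\dots+t_{m-1}=0\}.$$

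**(B)** *If $m\ge N$, some discrete subgroup of $G$ isomorphic to a cocompact lattice of $\mathrm O(n,1)$ acts properly on $G/H$.*

**(C)** *If $m\ge4$, no non-compact semisimple subgroup of $G$ acts properly on $G/H$.*

Taking $m\ge 8$ gives a single space that works for $n=2,3,4$, which is [BM, Theorem 1.3].

### The known proof and the new one

To my knowledge, the proof in [BM] is the only one in the literature. We keep its idea of using the graph of a representation that slightly shortens a lattice, and we use the same representations, due to Danciger, Guéritaud and Kassel [DGK]. The simplifications are as follows.

* For (A) and (B), [BM] uses the stability of convex cocompactness, the contraction theorem of [DGK], and the Guéritaud–Kassel theory [GK] of optimal equivariant Lipschitz constants, including their continuity and their comparison with Cartan projections. We assume none of these results. We prove one two-sided inequality directly. Its upper bound comes from a homothety of the Klein ball, and its lower bound from the four-point inequality. Properness then follows with no case distinction on slopes.
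* For (C), [BM] uses the classification of nilpotent orbits, their weighted Dynkin diagrams, and an eight-step induction with 28 tabulated cases. We use three elementary properties of $\mathfrak{sl}_2$-weights and a two-case argument.

Apart from textbook material, we use only the easy half of the properness criterion of Benoist [Ben] and Kobayashi [Kob]:

**(P)** *A discrete subgroup $\Lambda\subset G$ acts properly on $G/H$ if, for each $R$, only finitely many $g\in\Lambda$ satisfy $\operatorname{dist}(\mu(g),W\mathfrak a_H)\le R$.*

Sections 2–4 contain the whole proof of Theorem 1. Section 5 proves the following new result.

**Theorem 2.** *For every $n\ge2$ there is $N>n$ such that (A) and (B) hold for $(n,N)$.*

Together with (C), this proves [BM, Conjecture 5.5]. The construction also gives [BM, Conjecture 5.6].

## 2. Slightly shorter representations

Regard $\operatorname{Isom}(\mathbb H^n)$ as a subgroup of index two in $\mathrm O(n,1)$. Fix $o\in\mathbb H^n\subset\mathbb H^N$, and write $|g|=d(o,go)$ for an isometry $g$ of either space.

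Call a pair $(n,N)$ with $N>n\ge 2$ **good** if some cocompact lattice $\Gamma\subset\operatorname{Isom}(\mathbb H^n)$ has the following property. For every $a\in(0,1)$ there are a homomorphism $\rho:\Gamma\to\operatorname{Isom}(\mathbb H^N)$ and constants $b\in[a,1)$ and $C\ge0$ such that
$$a|\gamma|-C\ \le\ |\rho(\gamma)|\ \le\ b|\gamma|+C\qquad(\gamma\in\Gamma).\tag{1}$$
The choice of $o$ affects only $C$.

The lower bound holds for every small deformation. This is a form of Gromov's local-to-global principle [Gro].

**Lemma 3.** *Let $\Gamma\subset\operatorname{Isom}(\mathbb H^n)$ be a cocompact lattice. Let $\rho_t:\Gamma\to\operatorname{Isom}(\mathbb H^N)$ be homomorphisms such that $|\rho_t(\gamma)|\to|\gamma|$ as $t\to0$, for each $\gamma$. Given $a\in(0,1)$, the lower bound in (1) holds for $\rho_t$ whenever $t$ is small enough.*

*Proof.* Hyperbolic space satisfies the four-point inequality: for some constant $\delta$,
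$$d(p,y)+d(x,z)\le\max\{d(p,x)+d(y,z),\ d(p,z)+d(x,y)\}+\delta .$$
Choose $D$ so that every point of $\mathbb H^n$ is within $D$ of $\Gamma o$. Put $E=2D+1$, and choose $R>0$ with $R-2E-\delta\ge aR$. Take $t$ so small that $|\rho_t(\eta)|$ is within $1$ of $|\eta|$ for the finitely many $\eta\in\Gamma$ with $|\eta|\le 2R+2D$.

Given $\gamma$, let $\ell=\lfloor|\gamma|/R\rfloor$. For $0\le i\le\ell$, choose $\gamma_io$ within $D$ of the point of $[o,\gamma o]$ at distance $iR$ from $o$, with $\gamma_0=1$. The points $x_i=\rho_t(\gamma_i)o$ satisfy
$$|d(x_i,x_{i+1})-R|\le E,\qquad d(x_{i-1},x_{i+1})\ge2R-E,\qquad d(x_\ell,\rho_t(\gamma)o)\le R+E .$$
Put $d_i=d(o,x_i)$. The four-point inequality for $o,x_{i-1},x_i,x_{i+1}$ gives
$$\max\{d_{i-1},d_{i+1}\}\ \ge\ d_i+R-2E-\delta\ \ge\ d_i+aR .$$
We have $d_0=0$, and $d_1\ge aR$ if $\ell\ge1$. By induction, $d_{i+1}\ge d_i+aR$ for all $i<\ell$. Hence
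$$|\rho_t(\gamma)|\ge a\ell R-R-E\ge a|\gamma|-2R-E.\qquad\blacksquare$$

The deformation in the next proof, and the idea of contracting by a projective map, come from [DGK, §4].

**Proposition 4.** *The pairs $(2,3)$, $(3,6)$ and $(4,8)$ are good.*

*Proof.* In each case there is a compact right-angled polytope $P\subset\mathbb H^n$ whose facets can be coloured with $k=N-n+1$ colours, adjacent facets having different colours.

* For $n=2$, take a right-angled hexagon with two alternating colours.
* For $n=4$, take the regular right-angled 120-cell. Its facets correspond to the elements of the binary icosahedral group in $S^3$, and adjacent facets correspond to elements $36^\circ$ apart. Colour by the five cosets of the binary tetrahedral subgroup. Distinct elements of one coset are at least $60^\circ$ apart.
* For $n=3$, take one facet of this 120-cell. Its faces inherit the other four colours from the neighbouring facets.

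Let $\Gamma$ be generated by the reflections $s_i$ in the facets of $P$. By Poincaré's polyhedron theorem, $\Gamma$ is a cocompact lattice with defining relations $s_i^2=1$ and, for adjacent facets, $s_is_j=s_js_i$. Moreover, every orbit meets $P$ exactly once, and the stabiliser of $x\in P$ is generated by the $s_i$ that fix $x$.

Use the Klein model, with $o=0$ in the interior of $P$. This is the unit ball with metric
$$\frac{\|dx\|^2}{1-\|x\|^2}+\frac{(x\cdot dx)^2}{(1-\|x\|^2)^2}.$$
The formula shows that $x\mapsto bx$ is $b$-Lipschitz for $0<b<1$. The $i$-th facet lies in a hyperplane $\{x\cdot w_i=1\}$ with $\|w_i\|>1$. Two hyperplanes of this form are orthogonal exactly when $w_i\cdot w_j=1$.

Let $u_1,\dots,u_k\in\mathbb R^{k-1}$ be the vertices of a regular simplex centred at $0$, scaled so that distinct vertices have inner product $-1$. Write $c(i)$ for the colour of the $i$-th facet, and set
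$$w_i^t=\big((\cosh t)\,w_i,\ (\sinh t)\,u_{c(i)}\big)\in\mathbb R^N .$$
Then $\|w_i^t\|>1$, and for adjacent facets $w_i^t\cdot w_j^t=\cosh^2t-\sinh^2t=1$. So sending $s_i$ to the reflection in $\{x\cdot w^t_i=1\}$ defines a homomorphism $\rho_t:\Gamma\to\operatorname{Isom}(\mathbb H^N)$. It is continuous in $t$, and $\rho_0$ extends the original action. Lemma 3 gives the lower bound in (1) for small $t>0$.

For such $t$, put $b=1/\cosh t<1$. The map $f(x)=(bx,0)$ is $b$-Lipschitz and sends the $i$-th facet into the mirror of $\rho_t(s_i)$. Hence
$$F(\gamma x)=\rho_t(\gamma)f(x)\qquad(x\in P,\ \gamma\in\Gamma)$$
is a well-defined map $\mathbb H^n\to\mathbb H^N$. It is $b$-Lipschitz on each tile $\gamma P$, and therefore globally. Thus $|\rho_t(\gamma)|=d(F(o),F(\gamma o))\le b|\gamma|$. ∎

## 3. Proof of (A) and (B)

We prove both statements for every good pair $(n,N)$.

**(A).** The identity component $L^\circ$ is linear and semisimple, so it has finite centre. Its adjoint representation therefore gives a finite covering
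$$\pi:L^\circ\to \mathrm{SO}_0(n,1)\times\mathrm{SO}_0(N,1).$$
Choose $\pi$ so that $K\cap L^\circ$ is the stabiliser of $(o,o)$. Let $X,Y$ be a basis of $\mathfrak a_L$ generating unit-speed translations in the two factors. If $\pi(g)=(g_1,g_2)$, then $\mu(g)=|g_1|X+|g_2|Y$ up to $W$.

The line $\{X+sY:s\in\mathbb R\}$ meets each subspace $w\mathfrak a_H$ at most once, since otherwise $\mathfrak a_L\subset w\mathfrak a_H$. As $W$ is finite, there is $a\in(0,1)$ such that $X+sY\notin W\mathfrak a_H$ for all $s\in[a,1)$. Take $\Gamma,\rho,b,C$ as in (1) for this $a$. The compact segment $\{X+sY:a\le s\le b\}$ lies at some distance $\kappa>0$ from the closed cone $W\mathfrak a_H$. By (1), $|\rho(\gamma)|$ is within $C$ of $s|\gamma|$ for some $s\in[a,b]$. Hence
$$\operatorname{dist}\big(|\gamma|X+|\rho(\gamma)|Y,\ W\mathfrak a_H\big)\ \ge\ \kappa|\gamma|-C\|Y\| .$$
By (P), the discrete group $\pi^{-1}\{(\gamma,\rho(\gamma)):\gamma\in\Gamma\}$ acts properly on $G/H$.

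This group maps with finite kernel onto a finite-index subgroup of $\Gamma$, so it is finitely generated. By Selberg's lemma it has a torsion-free subgroup of finite index. That subgroup maps isomorphically onto a finite-index subgroup of $\Gamma$, which is a cocompact lattice of $\mathrm O(n,1)$. ∎

**(B).** Since $m\ge N\ge n+1$, we can take
$$L=\mathrm O(1,n)\times\mathrm O(N,1)\subset\mathrm O(m+1,m)\subset\mathrm O(2m+1,\mathbb C),$$
with $\mathfrak a_L=\mathbb R^2\times\{0\}$. If $p,q\in\{0,\pm1,\pm2\}$ and $p+3q=0$, then $p=q=0$. But $(2,1,\dots,1,0)$ has only one zero entry. So $(1,3,0,\dots,0)\notin W\mathfrak a_H$, and (A) applies. ∎

## 4. Proof of (C)

The Lie algebra of a non-compact semisimple subgroup contains a non-zero $\mathfrak{sl}_2$-triple $(h,e,f)$. We show that $h$ is conjugate in $G$ to an element of $\mathfrak a_H$. Then the unbounded group $\exp(\mathbb Rh)$ fixes a point of $G/H$, so the action is not proper.

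Since $\operatorname{ad}h$ is diagonalisable over $\mathbb R$, the element $h$ is conjugate to some $(t_1,\dots,t_m)\in\mathfrak a$ with all $t_i\ge0$. Its eigenvalues on $\mathbb C^{2m+1}$ are $\pm t_1,\dots,\pm t_m,0$. Let $E_j$ be its $j$-eigenspace. By $\mathfrak{sl}_2$-theory, the $t_i$ are integers. Also, for $j\ge 0$, we have $\dim E_j\ge\dim E_{j+2}$, and $f^j:E_j\to E_{-j}$ is bijective.

The invariant symmetric form $(\cdot,\cdot)$ pairs $E_j$ perfectly with $E_{-j}$, and $f$ is skew-adjoint. So for odd $j>0$, the form $(x,f^jy)$ on $E_j$ is non-degenerate and alternating, and $\dim E_j$ is even. The list $t_1,\dots,t_m$ therefore has three properties:

1. Each odd value occurs an even number of times.
2. Each $j\ge1$ occurs at least as often as $j+2$.
3. If $2$ occurs more than once, then $0$ occurs (because $\dim E_0\ge\dim E_2\ge2$).

The next lemma says exactly that such a list lies in $W\mathfrak a_H$, which proves (C).

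**Lemma 5.** *In a list of $m\ge4$ non-negative integers with properties 1–3, one can delete one entry, double another, and choose signs so that the sum is zero.*

*Proof.* Any zeros and pairs of equal entries that we do not mention are given signs so that they cancel.

**Case 1: the value $2$ occurs exactly once.** The positive even entries are then $2,4,\dots,2r$, each occurring once.

Suppose $r\ge3$. Set aside the first three of them if $r$ is odd, and the first four if $r$ is even. The others form consecutive pairs, each contributing $\pm2$, so we can make their total $0$ or $-2$. The entries set aside cancel either total:
$$\begin{aligned}2\cdot2-4+0\cdot6&=0,&\qquad 0\cdot2+2\cdot4-6&=2,\\ -2+2\cdot4-6+0\cdot8&=0,& 2\cdot2+0\cdot4+6-8&=2.\end{aligned}$$

Suppose $r\le2$. If there is an odd entry, then there are two $1$'s, and $0\cdot1-2\cdot1$ cancels $2$ or $4-2$. Otherwise there is a zero, and we use $2\cdot0+0\cdot2=0$ or $0\cdot0+2\cdot2-4=0$.

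**Case 2: the value $2$ is absent or repeated.** By properties 2 and 3, either $0$ occurs or all entries are odd.

If at most two entries are positive, then the positive entries, if any, form an equal pair. Since $m\ge4$, there are two zeros; delete one and double the other.

Now suppose at least three entries are positive. If all entries are even, halve them. Whether or not we have halved, $1$ now occurs at least twice, and the sorted positive entries increase by steps of at most $2$. Delete a largest entry; two $1$'s remain.

* If the remaining sum is odd, double a $1$.
* If it is even, double a $0$. A zero exists, because otherwise all the original entries are odd, $m$ is even by property 1, and the remaining sum is odd.

The resulting positive entries $c_1\le\dots\le c_p$ have even sum, with $c_1=1$, $c_2\le2$ and $c_i\le c_{i-1}+2$. Thus $c_i\le1+c_1+\dots+c_{i-1}$ for all $i$. By induction on $i$, every integer from $0$ to $c_1+\dots+c_i$ is the sum of a sublist of $c_1,\dots,c_i$ (this is Brown's criterion [Bro]). So some sublist sums to half the total. Give it the sign $+$ and the other entries the sign $-$. ∎

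This completes the proof of Theorem 1.

## 5. All dimensions

By Section 3, Theorem 2 follows from the next proposition.

**Proposition 6.** *For every $n\ge2$, some pair $(n,N)$ is good.*

Compact right-angled hyperbolic polytopes do not exist for $n\ge5$ (see [PV]). Instead we bend an arithmetic lattice, in the spirit of Thurston and Johnson–Millson [JM], along a family of hyperplanes that cuts every geodesic. Controlling such hyperplanes by congruences goes back to Millson [Mil]; see also [BHW]. The new point is that extra dimensions make the bendings along intersecting hyperplanes commute, whatever the angles.

*Proof.* Let $\mathcal O=\mathbb Z[\sqrt2]$. A subset of $\mathcal O$ is finite if both it and its Galois conjugate are bounded. Use the hyperboloid model of $\mathbb H^n$ for the form
$$\langle x,y\rangle=-\sqrt2\,x_0y_0+x_1y_1+\dots+x_ny_n ,$$
whose Galois conjugate is positive definite. It is classical that $\Gamma_1=\operatorname{Isom}(\mathbb H^n)\cap\mathrm{GL}_{n+1}(\mathcal O)$ is a cocompact lattice (see [Mor]). For a spacelike vector $v$, call $\Pi_v=v^\perp\cap\mathbb H^n$ its *wall*.

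**Step 1: walls and colours.** Any two distinct points are strictly separated by the wall of some vector in $\mathbb Z^{n+1}$. Strict separation is an open condition, and $\Gamma_1$ acts cocompactly on pairs of points at distance $1$. So there is a finite union $V\subset\mathcal O^{n+1}$ of $\Gamma_1$-orbits of spacelike vectors such that
$$\text{any two points at distance }1\text{ are strictly separated by some }\Pi_v,\ v\in V.\tag{2}$$
From now on, all walls come from $V$. Different vectors are allowed to have the same wall.

The function $\langle v,v\rangle$ takes finitely many values on $V$, so the Galois conjugates of the vectors in $V$ are bounded. The vectors whose walls meet a given compact set are themselves bounded, so there are finitely many of them.

If $\Pi_v$ and $\Pi_w$ share a point $p$, then $v$ and $w$ lie in the positive definite space $p^\perp$, and Cauchy–Schwarz bounds $\langle v,w\rangle$. Its conjugate is bounded too. Hence
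$$A=\{\langle v,w\rangle: v,w\in V,\ \Pi_v\cap\Pi_w\neq\emptyset\}$$
is finite. Here $v=w$ is allowed.

Choose an integer $q\ge1$ such that the elements of $A$ are distinct modulo $q$. Colour each $v\in V$ by its class $c(v)$ modulo $q$, and number the colours $1,\dots,k$. The finite-index subgroup $\Gamma=\{\gamma\in\Gamma_1:\gamma\equiv I \bmod q\}$ preserves colours. By the choice of $q$, there is a real symmetric $k\times k$ matrix $M$ with
$$\langle v,w\rangle=M_{c(v)c(w)}\quad\text{whenever }\Pi_v\cap\Pi_w\ne\emptyset .$$
If the walls meet at $p$ and $c(v)=c(w)$, this gives $\langle v-w,v-w\rangle=0$. Then $v=w$, because $p^\perp$ is positive definite.

**Step 2: commuting reflections.** Put $N=n+k$. For small $t\ge0$, let $u_1,\dots,u_k$ be the columns of the positive square root of $I-t^2M$. Set
$$\hat v=(tv,\ u_{c(v)})\in\mathbb R^{n,1}\oplus\mathbb R^k=\mathbb R^{N,1}.$$
If $\Pi_v$ meets $\Pi_w$, then
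$$\langle\hat v,\hat w\rangle=t^2\langle v,w\rangle+(I-t^2M)_{c(v)c(w)},$$
which is $1$ for $v=w$ and $0$ otherwise. So the reflections $r_v(z)=z-2\langle z,\hat v\rangle\hat v$ of $\mathbb H^N$ commute whenever the corresponding walls meet. Letting $\Gamma$ act trivially on $\mathbb R^k$, we also have $\gamma r_v\gamma^{-1}=r_{\gamma v}$.

**Step 3: the representation.** Call a point of $\mathbb H^n$ *generic* if it lies on no wall, and take $o$ generic. For generic $x,y$, put $\beta(x,y)=r_{v_1}\cdots r_{v_l}$, where $v_1,\dots,v_l$ are the vectors whose walls the segment from $x$ to $y$ crosses, in order. The order of simultaneous crossings is irrelevant by Step 2. Clearly $\beta(y,x)=\beta(x,y)^{-1}$. We claim that
$$\beta(x,y)\beta(y,z)\beta(z,x)=1 .$$

Each index that occurs in this word occurs exactly twice. Choose an index $v$ whose two occurrences are closest together. Any index $w$ between them occurs there only once. So $\Pi_w$ meets both closed arcs into which $\Pi_v$ cuts the boundary of the triangle $xyz$. These arcs lie in opposite closed half-spaces of $\Pi_v$. Hence $\Pi_w$ meets $\Pi_v$, and $r_w$ commutes with $r_v$. We can therefore cancel the two copies of $r_v$. Repeating this proves the claim.

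The claim and the identity $\gamma\beta(x,y)\gamma^{-1}=\beta(\gamma x,\gamma y)$ show that
$$\rho_t(\gamma)=\beta(o,\gamma o)\,\gamma$$
is a homomorphism. They also show that the map $F(x)=\beta(o,x)x$, defined for generic $x$, satisfies $F(\gamma x)=\rho_t(\gamma)F(x)$. Each $r_v$ is continuous in $t$ and fixes $\mathbb H^n$ pointwise at $t=0$. So Lemma 3 gives the lower bound in (1) for small $t$.

**Step 4: the upper bound.** Fix a small $t>0$. For $p\in\mathbb H^n$, let $V_p=\{v\in V:p\in\Pi_v\}$, and let $U$ be a ball about $p$ that meets only walls through $p$. For $z\in U$, let $\sigma(z)$ be the product of the commuting reflections $r_v$ with $v\in V_p$ and $\langle v,z\rangle>0$.

For generic $z_0,z\in U$ we have $\beta(z_0,z)=\sigma(z_0)\sigma(z)$. Fix $z_0$ and put $g=\beta(o,z_0)\sigma(z_0)$. The vectors $\hat v$ with $v\in V_p$ are orthonormal, so
$$F(z)=g\,\sigma(z)z=g\Big(z-2t\sum_{v\in V_p}\max\{\langle v,z\rangle,0\}\,\hat v\Big).\tag{3}$$
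Thus $F$ extends to a continuous equivariant map $\mathbb H^n\to\mathbb H^N$, and (3) holds on all of $U$. Since $\sigma$ is constant on each open radius of $U$, the map $F$ sends geodesic segments to piecewise geodesic paths of the same length.

Consider a geodesic through $p$ with unit tangent vector $\xi$. By (3), the velocity of its image jumps at $F(p)$ by
$$-2t\,g\sum_{v\in V_p}|\langle v,\xi\rangle|\,\hat v .$$
This is non-zero if the geodesic crosses a wall transversally at $p$. By (2), the image of every segment of length $1$ therefore has a corner. So $d(F(x),F(y))<1$ whenever $d(x,y)=1$. By continuity and cocompactness, these distances are bounded by some $b<1$. Cutting $[o,\gamma o]$ into unit segments and one shorter segment gives
$$|\rho_t(\gamma)|=d(F(o),F(\gamma o))\le b|\gamma|+1 .\qquad\blacksquare$$

**Remark.** At $t=0$, the group $\Gamma$ acts on $\mathbb R^k$ through $\rho_0$ by diagonal sign matrices. On the finite-index kernel of this action, $\rho_t$ converges to the standard embedding $J$ into $\mathrm O(N,1)$ as $t\to 0$. For convex cocompact $J$, a bound $|\rho(\gamma)|\le b|J(\gamma)|+C$ with $b<1$ implies that there is a $(J,\rho)$-equivariant self-map of $\mathbb H^N$ with Lipschitz constant less than $1$ [GK, Corollary 1.12]. So $J$ is a limit of representations that it strictly dominates, which is [BM, Conjecture 5.6]. This remark is our only use of [GK].

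## References

[Ben] Y. Benoist, *Actions propres sur les espaces homogènes réductifs*, Ann. of Math. 144 (1996), 315–347.

[BHW] N. Bergeron, F. Haglund, D. Wise, *Hyperplane sections in arithmetic hyperbolic manifolds*, J. London Math. Soc. 83 (2011), 431–448.

[BM] M. Bocheński, Y. Morita, *Exotic proper actions on homogeneous spaces via convex cocompact representations*, arXiv:2501.14274.

[Bro] J. L. Brown, Jr., *Note on complete sequences of integers*, Amer. Math. Monthly 68 (1961), 557–560.

[DGK] J. Danciger, F. Guéritaud, F. Kassel, *Proper affine actions for right-angled Coxeter groups*, Duke Math. J. 169 (2020), 2231–2280.

[GK] F. Guéritaud, F. Kassel, *Maximally stretched laminations on geometrically finite hyperbolic manifolds*, Geom. Topol. 21 (2017), 693–840.

[Gro] M. Gromov, *Hyperbolic groups*, in Essays in Group Theory, Springer, 1987, 75–263.

[JM] D. Johnson, J. Millson, *Deformation spaces associated to compact hyperbolic manifolds*, in Discrete Groups in Geometry and Analysis, Birkhäuser, 1987, 48–106.

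[Kob] T. Kobayashi, *Criterion for proper actions on homogeneous spaces of reductive groups*, J. Lie Theory 6 (1996), 147–163.

[Mil] J. Millson, *On the first Betti number of a constant negatively curved manifold*, Ann. of Math. 104 (1976), 235–247.

[Mor] D. W. Morris, *Introduction to Arithmetic Groups*, Deductive Press, 2015.

[Oku] T. Okuda, *Homogeneous space with non virtually abelian discontinuous groups but without any proper SL(2,R)-action*, arXiv:1503.02186.

[PV] L. Potyagailo, E. Vinberg, *On right-angled reflection groups in hyperbolic spaces*, Comment. Math. Helv. 80 (2005), 63–73.
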